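\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,cite}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\disk}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tcon}{T_{\mathrm{con}}}

\begin{document}
\title{The Optimal Load for Approximate Best-Response Dynamics in Random Interference Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine how many channels a random wireless network needs for approximate best-response dynamics to reach a good equilibrium. Consider $N$ uniformly placed players and a path-loss exponent $\alpha$. Bistritz and Leshem proved convergence to an approximate Nash equilibrium with almost interference-free rates when the number of players per channel is $o((N/\log N)^{\alpha/(\alpha+2)})$. We extend this range to $o(N/\log N)$ for $\alpha>2$, to $o(N/\log^2N)$ for $\alpha=2$ and to $o((N/\log N)^{\alpha/2})$ for $\alpha<2$. We make no assumption on the destinations, and each player switches channels at most $1+o(1)$ times in expectation. We then show that all three ranges are exact: outside them the dynamics can fail to converge, and even a centralized allocation can miss the rate guarantee. For $\alpha>2$ the threshold is thus of order $\log N$ channels. With a small multiple of $\log N$ channels, the full-power nearest-neighbor game has no approximate pure equilibrium at all, with high probability. Finally, we prove that power control lowers the threshold to exactly the order $\sqrt{\log N}$.
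\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{ame} theory offers a simple recipe for distributed channel allocation in wireless networks. Each link senses the available channels and moves whenever it finds one that is noticeably better than its own. The rest points of these approximate best-response (BR) dynamics are the approximate pure Nash equilibria. The recipe is useful only if such a point is reached and gives good rates.

Convergence is usually proved with a potential function \cite{MS}. A potential is available when interference is reciprocal, as in the greedy algorithm of Babadi and Tarokh \cite{BT}. When transmitters and receivers are in different places, however, the interference graph is directed, and games on directed graphs need not have pure equilibria \cite{SHS,KPR}.

Bistritz and Leshem \cite{BL} overcame this difficulty by drawing the locations of the $N$ players at random. With $K$ channels, they showed that the sum-rate is a submartingale in almost all of the resulting games, provided that the load $l_N=N/K$ satisfies
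\begin{equation}
l_N=o\left((N/\log N)^{\frac{\alpha}{\alpha+2}}\right).\label{eq:old}
\end{equation}
They deduced that the dynamics converge to an $\eps$-equilibrium, and that in every such equilibrium every rate is within $\eps+o(1)$ of its interference-free value. We know of no later improvement of \eqref{eq:old}. The related work \cite{BL2} treats a different model, with frequency-selective gains.

Condition \eqref{eq:old} requires polynomially many channels, for example more than $N^{4/11}$ when $\alpha=3.5$. We replace it by a condition that is necessary and sufficient, for every $\alpha>0$. For $\alpha>2$ the new condition is $K/\log N\to\infty$. We also find the order of the rate loss as a function of the load, and we find the threshold for networks with power control, such as those simulated in \cite{BL}.

We keep one central idea of \cite{BL}: a deviating player has many approximately best channels, so his random choice is unlikely to hurt any given opponent. Instead of following the sum-rate, we charge each repeated switch of a player to earlier switches of his interferers. This is in the spirit of Moser and Tardos \cite{MT}. Related random recoloring processes on undirected graphs are analyzed in \cite{CS,Ber}. Our charges are truncated interference weights, similar to the affectance used in link scheduling \cite{HM}. Under the criterion that we obtain, the \emph{existence} of an equilibrium also follows from a matrix partition lemma of Ball and Alon (see \cite[Lemma 3]{GKP}). Our point is that selfish dynamics find one.

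Our bound on the achievable rates is a spatial packing argument in the tradition of Gupta and Kumar \cite{GK}. The order $\sqrt{\log N}$ is known as the maximal disk-model interference of a random minimum spanning tree, by results of Kranakis et al.\ \cite{Kra} and of Devroye and Morin \cite{DM}. Our treatment of power control adapts the decomposition into scales and the ``Zeno configurations'' of \cite{DM}.

The paper proceeds as follows. Section II describes the model. Section III defines the dynamics and states the results. Section IV proves the main theorem, and Section V bounds the convergence time. Section VI shows that the load condition is necessary, Section VII treats power control, and Section VIII concludes.

\section{Interference Games}

In this section we recall the model of \cite{BL} and fix our notation.

\subsection{Random Interference Game}

The locations $x_1,\dots,x_N$ of the players are independent and uniform in a fixed closed set $\mathcal D\subseteq\mathbb R^2$ of area $1/\lambda$. We write $r_{m,n}=|x_m-x_n|$, and $\disk(y,t)$ is the disk with center $y$ and radius $t$. Player $n$ transmits with power $P_n>0$ to another player $d(n)$. The gain from player $m$ to the destination of player $n$ satisfies
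\begin{equation}
0\le g_{m,d(n)}\le G\,r_{m,d(n)}^{-\alpha},\label{eq:gain}
\end{equation}
where $G,\alpha>0$. This covers all the beam widths and orientations of \cite{BL}. The game is \emph{omnidirectional} if the upper bound is always attained. In that case $g_{d(n),d(n)}=\infty$, meaning that a player cannot receive on the channel on which he transmits, as in \cite[Appendix B]{BL}.

\begin{defn}[Interference Game]
Each player $n$ selects a channel $a_n\in\{1,\dots,K\}$. Let $N_0$ be the noise variance, and put
\[
s_n=\frac{g_{n,d(n)}P_n}{N_0},\qquad w_{m,n}=\frac{g_{m,d(n)}P_m}{N_0},\qquad I_n(\ba)=\sum_{m\ne n:\,a_m=a_n}w_{m,n}.
\]
The utility of player $n$ is his rate $u_n(\ba)=R(s_n,I_n(\ba))$, where $R(s,I)=\log_2(1+\frac{s}{1+I})$. His \emph{loss} is
\[
L_n(\ba)=\log_2(1+s_n)-u_n(\ba).
\]
\end{defn}

\subsection{System Model}

Let $\rho=\sqrt{\log N/N}$, where $\log$ is the natural logarithm. As in \cite{BL}, we assume that $l_N=N/K\ge1$ and that $P_n\le P_{\max}=P_0\rho^\alpha$. With $\Gamma=GP_0/N_0$ this gives
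\begin{equation}
w_{m,n}\le\Gamma\left(\rho/r_{m,d(n)}\right)^\alpha.\label{eq:w}
\end{equation}
Unlike \cite{BL}, we bound neither the lengths of the links nor the number of players who share a destination. Destinations, powers and gains may be chosen after the locations are known. The \emph{standard game} is the omnidirectional game in which every player transmits to his nearest neighbor with power $P_{\max}$.

The load enters our results through the quantity
\begin{equation}
\phi_N=\left(\frac{\log N}{N}\right)^{\alpha/2}\times
\begin{cases}
l_N^{\alpha/2}, & \alpha>2,\\
l_N\log(e\,l_N), & \alpha=2,\\
l_N, & \alpha<2.
\end{cases}\label{eq:phi}
\end{equation}
Constants may depend on $\alpha$, $\mathcal D$ and $\Gamma$, but never on $N$ or $K$. An event holds with high probability (w.h.p.) if its probability, with respect to the locations, tends to one as $N\to\infty$.

\section{Approximate Asynchronous BR Dynamics}

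We study the dynamics of \cite{BL} without any modification.

\begin{defn}
Let $B_\eps(\ba_{-n})$ be the set of channels $k$ with $u_n(k,\ba_{-n})\ge\max_{k'}u_n(k',\ba_{-n})-\eps$. Player $n$ is \emph{deviating} at $\ba$ if $a_n\notin B_\eps(\ba_{-n})$. A profile with no deviating player is an $\eps$-pure Nash equilibrium ($\eps$-PNE).
\end{defn}

\begin{defn}[Approximate BR Dynamics]
On turn $t=0,1,\dots$ an acting player $n$ is drawn uniformly from a non-empty set $\mathcal N_t$, which may depend on the past. If he is deviating at $\ba_t$, he \emph{switches} to a uniformly random channel in $B_{\eps/2}(\ba_{-n,t})$. Otherwise nothing changes. The schedule $\{\mathcal N_t\}$ is \emph{non-degenerate} if $\mathcal N_t$ contains a deviating player whenever one exists. We denote by $\Tcon$ the first $t$ at which $\ba_t$ is an $\eps$-PNE.
\end{defn}

\begin{thm}[Main Result]\label{thm:main}
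For every $\alpha>0$ there are constants $c,C>0$ with the following property. If $\phi_N\le c$, then with probability at least $1-2N^{-2}$ both statements below hold simultaneously for all destinations, all powers $P_n\le P_{\max}$ and all gains that satisfy \eqref{eq:gain}.
\begin{enumerate}
\item For every $\eps\ge C\phi_N$, every initial profile and every non-degenerate schedule, the dynamics reach an $\eps$-PNE almost surely. Each player switches at most twice in expectation.
\item For every $\eps>0$, every $\eps$-PNE $\ba^*$ satisfies $\max_nL_n(\ba^*)\le\eps+C\phi_N$.
\end{enumerate}
\end{thm}

In particular, the conclusion of \cite[Theorem 1]{BL} holds whenever $\phi_N\to0$, which is equivalent to
\begin{equation}
l_N=\begin{cases}
o(N/\log N), & \alpha>2,\\
o(N/\log^2N), & \alpha=2,\\
o\left((N/\log N)^{\alpha/2}\right), & \alpha<2.
\end{cases}\label{eq:new}
\end{equation}
For every $\alpha$, this range exceeds \eqref{eq:old} by a power of $N$. The next theorem shows that it cannot be enlarged.

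\begin{thm}[Converse]\label{thm:conv}
Assume that $\mathcal D$ contains a square.
\begin{enumerate}
\item There is a constant $c>0$ such that if $l_N\ge8$, then w.h.p.\ in every profile of the standard game at least $N/2$ players have a loss of at least $c\min\{1,\phi_N\}$.
\item For every $\zeta>0$ there is an $\eps>0$ such that if $\phi_N\ge\zeta$ and $K\ge6$, then w.h.p.\ there are destinations, powers and an initial profile for which the dynamics of the omnidirectional game never reach an $\eps$-PNE. Each link goes to a nearest neighbor or has length $O(\rho)$, and at most seven players share a destination.
\item If $\alpha>2$, there are constants $K_0$ and $c>0$ such that for $K_0\le K\le c\log N$ the standard game w.h.p.\ has no $\eps$-PNE for any $\eps\le0.1$.
\end{enumerate}
\end{thm}

By Parts 1 and 2, condition \eqref{eq:new} is necessary for the rate guarantee and, separately, for the convergence guarantee when $K\ge6$. Part 1 also shows that the term $C\phi_N$ has the right order. With $\eps=C\phi_N$, the dynamics of the standard game come within a constant factor of the smallest maximal loss that any allocation can achieve. Part 3 shows that for $\alpha>2$ the logarithmic threshold does not rely on an adversarial choice of the links or of the initial profile.

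The threshold can be lowered by using less power on short links. The simulations in \cite{BL} do so, with a fixed target signal-to-noise ratio and destinations among the five nearest neighbors.

\begin{thm}[Power Control]\label{thm:pc}
Fix $\alpha>2$, $\sigma>0$ and an integer $q\ge1$. Consider the games in which $d(n)$ is one of the $q$ nearest neighbors of $n$ and $P_n=\min\{P_{\max},\,\sigma N_0r_{n,d(n)}^\alpha/G\}$. Put $\psi_N=\sqrt{\log N}/K$.
\begin{enumerate}
\item Theorem \ref{thm:main} holds for these games with $\psi_N$ in place of $\phi_N$, and with constants that also depend on $\sigma$ and $q$.
\item Assume that $q=1$, that the game is omnidirectional and that $\mathcal D$ contains a square. For every $\zeta>0$ there is an $\eps>0$ such that if $\psi_N\ge\zeta$ and $K\ge5$, then the following hold w.h.p. Every profile has $\max_nL_n>2\eps$, and from some initial profile the dynamics never reach an $\eps$-PNE.
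\end{enumerate}
\end{thm}

\section{Counting the Channel Switches}

In this section we prove Theorem \ref{thm:main}. The first three lemmas hold in every interference game, and the geometry enters only in the fourth.

\begin{lem}\label{lem:rate}
Let $0\le I\le I'\le\infty$ with $I$ finite. Then $R(s,I)-R(s,I')$ is non-decreasing in $s$ and is at most $\log_2(1+I'-I)$. If $s\ge1$, then $R(s,0)-R(s,I')\ge\frac13\min\{1,I'\}$.
\end{lem}
\begin{IEEEproof}
By continuity we may assume that $I'$ is finite. Then
\begin{equation}
R(s,I)-R(s,I')=\log_2\left(\frac{1+I'}{1+I}\cdot\frac{1+I+s}{1+I'+s}\right).\label{eq:diff}
\end{equation}
The first factor is at most $1+I'-I$. The second is at most one and is non-decreasing in $s$. For $s=1$ and $I=0$ the right side equals $\log_2(1+\frac{I'}{2+I'})\ge\frac{I'}{2+I'}\ge\frac13\min\{1,I'\}$.
\end{IEEEproof}

An interferer can spoil only one channel, however strong he is. This suggests truncating the weights.

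\begin{defn}
For $\tau>0$, let $v_{m,n}=\min\{1,w_{m,n}/\tau\}$ and $\Delta(\tau)=\max_n\sum_{m\ne n}v_{m,n}$.
\end{defn}

For any finite list of players $m_i\neq n$, with repetitions allowed,
\begin{equation}
\sum_iw_{m_i,n}>\tau\quad\Longrightarrow\quad\sum_iv_{m_i,n}\ge1.\label{eq:trunc}
\end{equation}

\begin{lem}\label{lem:many}
In every profile, every player $n$ has at least $K-\Delta(\tau)$ channels $k$ with $I_n(k,\ba_{-n})\le\tau$. If $\Delta(\tau)<K$, then every $\eps$-PNE satisfies $\max_nL_n\le\eps+\log_2(1+\tau)$.
\end{lem}
\begin{IEEEproof}
By \eqref{eq:trunc}, the users of each channel with interference above $\tau$ contribute at least one to $\sum_{m\ne n}v_{m,n}$. Hence there are at most $\Delta(\tau)$ such channels. On any other channel the loss is at most $\log_2(1+\tau)$, by Lemma \ref{lem:rate}.
\end{IEEEproof}

The following lemma replaces the submartingale argument of \cite{BL}.

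\begin{lem}\label{lem:count}
Let $\tau=2^{\eps/4}-1$ and $\Delta=\Delta(\tau)$, and assume that $K>2\Delta$. For every initial profile and every schedule, the total number $M_n$ of switches of player $n$ satisfies
\[
E\{M_n\}\le\frac{K-\Delta}{K-2\Delta}.
\]
\end{lem}
\begin{IEEEproof}
By Lemmas \ref{lem:rate} and \ref{lem:many}, every player always has at least $K-\Delta$ channels with loss at most $\eps/4$. Losses are non-negative, so all these channels belong to $B_{\eps/2}$. Therefore $|B_{\eps/2}|\ge K-\Delta$, and every channel in $B_{\eps/2}$ has loss at most $3\eps/4$.

Consider two consecutive switches of player $n$. His loss is at most $3\eps/4$ right after the first, and it exceeds $\eps$ right before the second. By Lemma \ref{lem:rate}, his interference grew in between by more than $\tau$. This growth is at most the sum of $w_{m,n}$ over the intermediate switches of other players $m$ into his channel. By \eqref{eq:trunc}, the sum of $v_{m,n}$ over these switches is at least one.

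Let $Z_{m,t}$ be the indicator that $m$ switches on turn $t$, and let $M_m(T)=\sum_{t<T}Z_{m,t}$. Different pairs of consecutive switches of $n$ enclose disjoint time intervals, so
\begin{equation}
M_n(T)\le1+\sum_{t<T}\sum_{m\ne n}v_{m,n}Z_{m,t}\mathbf 1\{a_{m,t+1}=a_{n,t}\}.\label{eq:charge}
\end{equation}
Given the past and the identity of the acting player, both $Z_{m,t}$ and $a_{n,t}$ are determined. If $m$ switches, he picks the channel $a_{n,t}$ with probability at most $1/(K-\Delta)$. Put $\mu=\max_nE\{M_n(T)\}$, which is finite since $\mu\le T$. Taking expectations in \eqref{eq:charge} gives
\[
E\{M_n(T)\}\le1+\frac1{K-\Delta}\sum_{m\ne n}v_{m,n}E\{M_m(T)\}\le1+\frac{\Delta}{K-\Delta}\mu .
\]
Maximizing over $n$ yields $\mu\le(K-\Delta)/(K-2\Delta)$. Now let $T\to\infty$.
\end{IEEEproof}

The condition $K>2\Delta$ is sharp for general weights, by the regular tournament example (see \cite{GKP}). Take $2j+1$ players with $s_n>2^\eps-1$. Let $w_{m,n}=\infty$ if $m-n\in\{1,\dots,j\}$ modulo $2j+1$, and $w_{m,n}=0$ otherwise, so that $\Delta=j$. With $K=2j$, two players must share a channel. One of them has rate zero although he has an interference-free channel, so there is no $\eps$-PNE.

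It remains to bound $\Delta(\tau)$ in the random game. Let $\mathcal G$ be the event that for every player and every integer $j\ge3\log N$, fewer than $j$ other players lie within distance $\sqrt{j/(e^2\pi\lambda N)}$ of him. This event depends only on the locations.

\begin{lem}\label{lem:geo}
We have $\Pr(\mathcal G)\ge1-2N^{-2}$. For every $\kappa\in(0,1)$ there is a constant $C_\kappa$ such that if $\mathcal G$ occurs and $\phi_N\le(\kappa/3)^{\alpha/2}$, then for all destinations, powers and gains and all $\tau>0$,
\[
\Delta(\tau)\le\left(2\kappa+C_\kappa\frac{\phi_N}{\tau}\right)K .
\]
\end{lem}
\begin{IEEEproof}
The proof is in Appendix A.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Take $\kappa=1/12$, $c=36^{-\alpha/2}$, $C=36C_\kappa$ and $\tau_0=6C_\kappa\phi_N$. On $\mathcal G$, Lemma \ref{lem:geo} gives $\Delta(\tau)\le K/3$ for all $\tau\ge\tau_0$. Part 2 follows from Lemma \ref{lem:many}, because $\log_2(1+\tau_0)\le2\tau_0\le C\phi_N$.

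If $\eps\ge C\phi_N$, then $2^{\eps/4}-1\ge\eps/6\ge\tau_0$, and Lemma \ref{lem:count} gives $E\{M_n\}\le2$. Under a non-degenerate schedule, each turn $t<\Tcon$ is a switch with conditional probability at least $1/N$. Hence
\begin{equation}
E\{\Tcon\}=\sum_{t\ge0}\Pr(\Tcon>t)\le N\sum_nE\{M_n\}<\infty,\label{eq:time}
\end{equation}
which proves Part 1.
\end{IEEEproof}

\section{Convergence Time}

The proof of \cite[Proposition 1]{BL} bounds $E\{\Tcon\}$ by $4\overline CN/\eps$ when $\mathcal N_t$ is the set of deviating players, and by $4\overline CN^2/\eps$ in general. Here $\overline C$ is the mean interference-free rate. We replace the factor $4\overline C/\eps$ by $1+o(1)$, throughout the range \eqref{eq:new}.

\begin{prop}
Fix $\eps>0$ and assume that $\phi_N\to0$. The following hold w.h.p.
\begin{enumerate}
\item For every initial profile, $E\{M_n\}\le1+o(1)$ uniformly in $n$. Consequently $E\{\Tcon\}\le(1+o(1))N$ if $\mathcal N_t$ is the set of deviating players, and $E\{\Tcon\}\le(1+o(1))N^2$ for every non-degenerate schedule.
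\item If all players of the standard game start on the same channel, then at least $(1-o(1))N$ switches are needed to reach an $\eps$-PNE.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
Since $\kappa$ is arbitrary in Lemma \ref{lem:geo}, we have $\Delta(2^{\eps/4}-1)=o(K)$ on $\mathcal G$. Lemma \ref{lem:count} then bounds $E\{M_n\}$. For the first schedule $\Tcon=\sum_nM_n$, and for the others we use \eqref{eq:time}.

For Part 2, fix $\zeta>0$. W.h.p.\ a fixed large square contains all but $\zeta N/2$ players. If $\zeta N$ players never switch, then two of them, $m$ and $n$, are at distance $t=O(N^{-1/2})$. Since $r_{n,d(n)}\le t$, we have $s_n\ge\Gamma(\rho/t)^\alpha$ and $I_n\ge\Gamma(\rho/(2t))^\alpha$. Both bounds tend to infinity, and by \eqref{eq:diff} so does $L_n$. By Theorem \ref{thm:main}, this is impossible at an $\eps$-PNE.
\end{IEEEproof}

\section{Necessity of the Load Condition}

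From now on, except in the proof of Part 1 of Theorem \ref{thm:pc}, all games are omnidirectional and $Q$ is a fixed square contained in $\mathcal D$. Convergence will be obstructed by a small group of players in a special position. The first lemma shows that such groups appear somewhere in the network.

\begin{lem}\label{lem:occur}
Fix $\gamma\in(0,1/2)$. Let $\mathcal E_N$ be a property of point sets in $\disk(0,N^{-\gamma})$ that has probability at least $N^{-\gamma}$ under a Poisson process of intensity $\lambda N$. Then w.h.p.\ there is a disk $\disk(y,N^{-\gamma})\subseteq Q$ whose players, translated by $-y$, satisfy $\mathcal E_N$.
\end{lem}
\begin{IEEEproof}
The square $Q$ contains $\Omega(N^{2\gamma})$ disjoint disks of radius $N^{-\gamma}$. For a Poisson process on $\mathcal D$ their contents are independent, so all of them fail with probability $\exp(-\Omega(N^\gamma))$. Our model is this process conditioned on having $N$ points, an event of probability at least $1/(e\sqrt N)$.
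\end{IEEEproof}

For $\alpha>2$ we will use $\gamma=(\alpha-2)/(4\alpha)$. By \eqref{eq:w}, all the players outside $\disk(y,N^{-\gamma})$ together then produce, at any point of $\disk(y,N^{-\gamma}/2)$, an interference of at most
\begin{equation}
N\Gamma(2\rho N^\gamma)^\alpha=O\left(N^{-(\alpha-2)/4}\log^{\alpha/2}N\right)=o(1).\label{eq:far}
\end{equation}

\begin{lem}\label{lem:pigeon}
Suppose that a group of $k+1$ players is confined to $k$ channels. Let $m$ and $n$ be two members who share a channel, and let $m'$ be a third member. Then one of the $k$ channels is used by no member of the group, except possibly $m'$.
\end{lem}
\begin{IEEEproof}
If the group uses all $k$ channels, then $m$ and $n$ are the only members who share one, and we take the channel of $m'$. Otherwise we take an unused channel.
\end{IEEEproof}

Next we describe six players who cannot settle on five channels.

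\begin{defn}
Let $z_0,z_1,z_2$ be the vertices of an equilateral triangle of unit side centered at the origin, and let $e_i=z_{i+1}-z_i$, with indices modulo 3. Six players $(i,p)$, where $i\in\{0,1,2\}$ and $p=\pm1$, form a \emph{$\delta$-triangle} with center $y$ and side $\xi$ if each $(i,p)$ lies within $\xi\delta^3$ of $y+\xi(z_i+p\delta e_i)$. We call $(i,p)$ and $(i,-p)$ \emph{partners}.
\end{defn}

\begin{lem}\label{lem:trap}
For all $\sigma,\eta>0$ there is a $\delta\in(0,0.1)$ such that the following holds for all sufficiently small $\eps,\beta>0$. Suppose that each player $n$ of a $\delta$-triangle transmits to his partner with $s_n=\sigma$. Let $\ba$ be a profile in which these six players use only channels $1,\dots,5$. Assume that, at each of their receivers, the other $N-6$ players produce interference at most $\beta$ on each of these channels and at least $\eta$ on every other channel. Then $\ba$ is not an $\eps$-PNE, and $B_\eps(\ba_{-n})\subseteq\{1,\dots,5\}$ for each of the six. Moreover, $w_{m,n}\ge\sigma(2\delta)^\alpha/2$ for any two of them.
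\end{lem}
\begin{IEEEproof}
Within the triangle $w_{m,n}=\sigma(r_{m,d(m)}/r_{m,d(n)})^\alpha$, so we may assume that $\xi=1$. All six links have length $2\delta(1+O(\delta^2))$. Let $n=(i,p)$ and $m=(j,p')$ with $j\ne i$. Using $\langle e_i,e_j\rangle=-1/2$ we get
\[
r_{m,d(n)}=|z_j-z_i+\delta(p'e_j+pe_i)|+O(\delta^3)=1+\delta F_{m,n}+O(\delta^2),
\]
where $F_{m,n}=p-p'/2$ if $j=i+1$, and $F_{m,n}=p/2-p'$ if $j=i-1$. With $w_0=\sigma(2\delta)^\alpha$ this gives
\begin{equation}
w_{m,n}=w_0\left(1-\alpha\delta F_{m,n}+O(\delta^2)\right).\label{eq:dipole}
\end{equation}
Choose $\delta$ so small that these weights lie in $[w_0/2,2w_0]$ and that $16w_0\le\eta$. Let $\chi=\alpha\delta w_0/4$ and $\beta\le\min\{\chi,\eta/4\}$.

On a channel $k\le5$ that his partner does not use, each of the six has interference at most $8w_0+\beta\le3\eta/4$. Hence no channel $k\ge6$ is in his set $B_\eps$ once $\eps<R(\sigma,3\eta/4)-R(\sigma,\eta)$.

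Two of the six share a channel. We name them $n=(i,p)$ and $m$ as follows, and in every case we put $m'=(i-1,-1)$, so that $F_{m',n}=p/2+1$.
\begin{itemize}
\item If they are partners, name them arbitrarily. Then $w_{m,n}=\infty$.
\item If they are not partners and one has sign $+1$, call him $m$. Then $F_{m,n}$ is $p-1/2$ or $p/2-1$, so $F_{m',n}-F_{m,n}\ge1$.
\item If both have sign $-1$, take $n=(i,-1)$ and $m=(i+1,-1)$. Then $F_{m',n}-F_{m,n}=1$.
\end{itemize}
In all cases $m'\notin\{m,n\}$, and \eqref{eq:dipole} gives $w_{m,n}\ge w_{m',n}+2\chi$ if $\delta$ is small enough. By Lemma \ref{lem:pigeon}, player $n$ has a channel with interference at most $w_{m',n}+\chi$. By moving there he gains at least
\[
\min_{0\le I\le2w_0}\left[R(\sigma,I+\chi)-R(\sigma,I+2\chi)\right]>0,
\]
which exceeds every sufficiently small $\eps$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:conv}]
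\emph{Part 1.} Let $Q'$ be a square, of side $b$, that covers at least $90\%$ of the area of $\mathcal D$. W.h.p.\ it contains at least $0.85N$ players. Those whose links are longer than $t$ are centers of disjoint disks of radius $t/2$. For $t$ equal to a large constant times $N^{-1/2}$, there are therefore at most $0.1N$ of them. So, for large $N$, at least $3N/4$ players lie in $Q'$ and have $s_n\ge\Gamma(\rho/t)^\alpha\ge1$. By Lemma \ref{lem:rate}, it suffices to show that in every profile, every set $U$ of at least $N/4$ players in $Q'$ has a member with $I_n=\Omega(\phi_N)$.

Let $J\ge0$ be the largest integer with $4^J\le l_N/8$. For $0\le j\le J$, divide $Q'$ into $4^j$ equal squares. We have $4^jK\le|U|/2$. By the Cauchy--Schwarz inequality, the number of ordered pairs $m\ne n$ in $U$ that share both a square and a channel is at least
\[
\frac{|U|^2}{4^jK}-|U|\ge\frac{|U|^2}{2\cdot4^jK}\ge\frac{|U|\,l_N}{8\cdot4^j}.
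\]
For such a pair $r_{m,d(n)}\le2r_{m,n}\le3b2^{-j}$, so $w_{m,n}\ge\Gamma(\rho/(3b))^\alpha2^{j\alpha}$. For each pair, apply this bound at the largest level $j$ at which the pair is counted, and use $2^{j\alpha}\ge(1-2^{-\alpha})\sum_{i=0}^j2^{i\alpha}$. We obtain
\[
\frac1{|U|}\sum_{n\in U}I_n\ge\frac{(1-2^{-\alpha})\Gamma}{8(3b)^\alpha}\,\rho^\alpha l_N\sum_{j=0}^J2^{j(\alpha-2)} .
\]
Since $4^J>l_N/32$, the right side is $\Omega(\phi_N)$ in each of the three cases of \eqref{eq:phi}.

\emph{Part 2.} Divide $Q$ into $4^J$ equal cells, with $J$ now chosen so that the expected number of players per cell is between $16\log N$ and $64\log N$. By the Chernoff bound, a cell has fewer than $8\log N$ players with probability at most $N^{-2}$. We may thus assume that this happens in no cell, and that $\mathcal G$ occurs.

Consider any $y\in Q$ and any six players within $N^{-1/2}$ of $y$. Call the other players in $Q$ \emph{jammers}, and give them power $P_{\max}$. Every cell contains at least $7\log N$ jammers. By considering a square block of cells that contains $y$, we find constants $c',C'$ such that for $j\le c'N$ the $j$-th nearest jammer to $y$ is within $C'\sqrt{(j+\log N)/N}$ of all six players.

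Assign the jammers cyclically to channels $6,\dots,K$, in order of their distance from $y$. The $i$-th jammer on each channel has rank at most $iK$. So, on each of these channels, the interference at each of the six locations is at least a constant times
\[
\sum_{1\le i\le c'l_N}\left(\frac{\log N}{iK+\log N}\right)^{\alpha/2}.
\]
Note that $\phi_N\ge\zeta$ forces $l_N\to\infty$. If $K\le\log N$, the first term is at least $2^{-\alpha/2}$. Otherwise the sum is at least $\rho^\alpha(l_N/2)^{\alpha/2}\sum_{i\le c'l_N}i^{-\alpha/2}=\Omega(\phi_N)$. In both cases the interference is at least a constant $\eta=\eta(\zeta)>0$.

Take $\delta$ and $\eps$ from Lemma \ref{lem:trap}, with this $\eta$ and $\sigma=1$. A $\delta$-triangle of side $N^{-1/2}$ with a given center has a constant positive Poisson probability. By Lemma \ref{lem:occur}, w.h.p.\ one exists in $Q$, and we use it as our six players. They transmit to their partners with $s_n=1$, which respects $P_{\max}$ for large $N$, and they start on channel 1.

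We now choose the remaining links so that nobody else ever switches. For this it suffices that $s_n\le2^\eps-1$, since then all utilities of player $n$ lie in $[0,\eps]$. Players outside $Q$ start on channel 6 and transmit to their nearest neighbors with a sufficiently small power.

For the jammers, fix $h$ with $\Gamma h^{-\alpha}\le2^\eps-1$. On $\mathcal G$, each player has at most $C''\log N$ others within distance $h\rho$, for some constant $C''$. Group the cells into blocks of $2^i\times2^i$ cells, where $i$ is a constant with $7\cdot4^i\ge2C''+2$. In each block, join two jammers if they are more than $h\rho$ apart. The minimum degree of this graph is at least half its number of vertices, so it has a Hamilton cycle by Dirac's theorem \cite{Dirac}. Each jammer transmits to his successor on the cycle. His link then has length between $h\rho$ and $O(\rho)$, so $s_n\le2^\eps-1$. A point in the plane is the nearest neighbor of at most six others, so at most seven players share a destination.

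By Lemma \ref{lem:trap} and induction on $t$, the six players stay on channels $1,\dots,5$ forever and no $\ba_t$ is an $\eps$-PNE.

\emph{Part 3} is proved in Appendix B.
\end{IEEEproof}

\section{The Effect of Power Control}

Under power control a strong transmitter has few other players near him, so only boundedly many strong transmitters fit at each distance scale around a receiver. As in \cite{DM}, only $O(\sqrt{\log N})$ scales matter.

\begin{IEEEproof}[Proof of Theorem \ref{thm:pc}]
\emph{Part 1.} Let $\bar\rho=(\Gamma/\sigma)^{1/\alpha}\rho$ and $\rho_m=\min\{r_{m,d(m)},\bar\rho\}$. Fix $n$ and let $z=x_{d(n)}$. Then $w_{m,n}\le\sigma(\rho_m/|x_m-z|)^\alpha$, and therefore
\[
v_{m,n}\le\max\{1,\sigma/\tau\}f_m,\qquad\text{where }f_m=\min\{1,\rho_m/|x_m-z|\}^\alpha .
\]
Consider the players in an annulus $t\le|x_m-z|<2t$, and put $t_m=\min\{\rho_m,t\}$. The open disks $\disk(x_m,t_m/2)$ cover no point more than $q$ times. Indeed, among the disks through a given point, take the one with the largest $t_m$. The other centers are closer to $x_m$ than $t_m\le r_{m,d(m)}$, so there are at most $q-1$ of them. All the disks lie in $\disk(z,5t/2)$, and comparing areas gives $\sum t_m^2\le25qt^2$. Summing over the annulus,
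\begin{equation}
\sum f_m\le\sum(t_m/t)^\alpha\le25q\min\{1,\bar\rho/t\}^{\alpha-2}.\label{eq:annulus}
\end{equation}

Let $J=\lceil2\sqrt{\log N}\rceil$ and $t_*=2^{-J}(\pi\lambda N)^{-1/2}$. The probability that some player has $J$ others within distance $t_*$ is at most $N(N\pi\lambda t_*^2)^J=N4^{-J^2}\le N^{-2}$. Outside this event, the players within $t_*$ of $z$ contribute at most $J$ to $\sum_mf_m$.

Apply \eqref{eq:annulus} with $t=2^it_*$ for $i\ge0$. There are $O(\sqrt{\log N})$ such values below $\bar\rho$, and the others contribute a bounded geometric series. Hence, for a constant $C'$,
\[
\Delta(\tau)\le C'\max\{1,1/\tau\}\sqrt{\log N}=C'\max\{1,1/\tau\}\psi_NK .
\]
If $\psi_N\le1/(3C')$, then $\Delta(\tau)\le K/3$ for all $\tau\ge\tau_0=3C'\psi_N$. The proof of Theorem \ref{thm:main} now applies with $C=18C'$.

\emph{Part 2} is proved in Appendix C.
\end{IEEEproof}

\section{Conclusion}

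We found the exact range of loads for which approximate BR dynamics are guaranteed to reach an almost interference-free equilibrium in a random interference game, for every path-loss exponent. For $\alpha>2$ the number of channels must grow faster than $\log N$, or faster than $\sqrt{\log N}$ under power control, and nothing more is needed. The same conditions are necessary for a centralized allocation, so selfish play requires no additional order of spectrum.

Two finer questions remain open. For a fixed $\eps$ we locate the thresholds only up to constant factors. For $\alpha\le2$ our example of non-convergence uses specially chosen links, and the dynamics of the standard game might still converge, with lower rates, outside the range \eqref{eq:new}.

\appendices

\section{Proof of Lemma \ref{lem:geo}}
\begin{IEEEproof}
A given player has at least $j$ others within distance $t$ with probability at most
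\[
\binom Nj(\pi\lambda t^2)^j\le(eN\pi\lambda t^2/j)^j.
\]
For $t^2=j/(e^2\pi\lambda N)$ the right side equals $e^{-j}$. The union bound gives $1-\Pr(\mathcal G)\le N\sum_{j\ge3\log N}e^{-j}\le2N^{-2}$.

In all three cases of \eqref{eq:phi} we have $\phi_N\ge(\log N/K)^{\alpha/2}$. The assumption on $\phi_N$ therefore implies that $J=\lceil\kappa K\rceil$ satisfies $3\log N\le J\le2\kappa K$. Fix $n$ and rank the players by their distance from $d(n)$, who has rank zero. The ranks below $J$ contribute at most $J$ to $\sum_{m\ne n}v_{m,n}$. For the other ranks we use $\mathcal G$ and \eqref{eq:w}, and get
\[
\Delta(\tau)\le2\kappa K+\frac{\Gamma(e^2\pi\lambda)^{\alpha/2}}{\tau}(\log N)^{\alpha/2}\sum_{j=J}^Nj^{-\alpha/2}.
\]
Up to a factor that depends on $\kappa$ and $\alpha$, the last sum is at most $K^{1-\alpha/2}$ if $\alpha>2$, at most $\log(e\,l_N)$ if $\alpha=2$, and at most $N^{1-\alpha/2}$ if $\alpha<2$. In each case, this bound multiplied by $(\log N)^{\alpha/2}$ equals $K\phi_N$.
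\end{IEEEproof}

\section{Proof of Part 3 of Theorem \ref{thm:conv}}
\begin{IEEEproof}
We find a tight cluster of $K+1$ players that has no equilibrium on its own. We then show that at an equilibrium the surrounding players are spread too evenly over the channels to stabilize it.

Measure lengths in units of $\sqrt{K/(\lambda N)}$, so that the density of the players is $K$. Divide all the normalized powers and the noise by $\Gamma(\lambda\log N/K)^{\alpha/2}$, which is at least one if $c$ is small. The power received at distance $t$ is now $t^{-\alpha}$, and the noise is at most one. Let $\gamma=(\alpha-2)/(4\alpha)$, let $\Lambda_N$ be the radius $N^{-\gamma}$ in the new units, and put $D=K^{1/(\alpha-2)}\ge1$. Note that $D=o(\Lambda_N)$. The constants $C_1,\dots,C_4$ below depend only on $\alpha$. So does $\xi\in(0,1/5]$, which is fixed at the end of Step 2 and does not affect $C_1,C_2,C_3$.

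\emph{Step 1: the configuration.} Identify the plane with $\mathbb C$ and let $\omega=e^{2\pi\mathrm i/3}$. Call the players outside $\disk(0,1)$ \emph{outer}. Consider the following conditions.
\begin{itemize}
\item[(a)] The disk $\disk(0,1)$ contains exactly $K+1$ players, called the cluster. For each $j\in\{0,1,2\}$, one of them (tip $j$) lies within $0.01\xi$ of $\xi\omega^j$, and one (hub $j$) lies within $0.01\xi$ of $0.2\xi e^{\pi\mathrm i/6}\omega^j$. The other $K-5$ lie within $0.01\xi$ of the origin.
\item[(b)] In a fixed grid of squares of side $0.1$, each square that meets $\disk(0,2D)$ contains at most $K/50$ outer players.
\item[(c)] We have $\sum_{m:\,D<|x_m|\le\Lambda_N}|x_m|^{-\alpha}\le C_1$, where $C_1=8\pi/(\alpha-2)$.
\end{itemize}
Let $A=\pi(0.01\xi)^2$. Under a Poisson process of intensity $K$, condition (a) has probability
\[
e^{-\pi K}\frac{(KA)^{K+1}}{(K-5)!}\ge e^{-\pi K}A^{K+1},
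\]
and it is independent of (b) and (c). By the Chernoff bound, (b) fails with probability $O(D^2(e/4)^{K/100})$, which is at most $1/4$ for $K\ge K_0$. The sum in (c) has mean at most $2\pi KD^{2-\alpha}/(\alpha-2)=C_1/4$, so (c) fails with probability at most $1/4$.

All three conditions thus hold with probability at least $e^{-C_4K}$, which is at least $N^{-\gamma}$ if $c\le\gamma/C_4$. By Lemma \ref{lem:occur}, w.h.p.\ they hold around some point, which we take as the origin. Suppose, for a contradiction, that $\ba$ is a $0.1$-PNE.

\emph{Step 2: the outer players.} Let $m$ and $n$ be outer players in $\disk(0,D)$ who share a channel, and suppose that $t=r_{m,n}\le1/4$. The receiver $z=x_{d(n)}$ is within $t$ of $x_n$, so $3/4\le|z|\le D+1/4$. The cluster lies in $\disk(0,1/4)$, at distance at least $1/2$ from $z$. By (b), the $3\times3$ block of grid squares centered at the square of $z$ contains at most $9K/50$ players. Hence at least $K/2$ channels have no user in this block.

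The total power that reaches $z$ from outside the block is $O(K)$, for the following reasons.
\begin{itemize}
\item The cluster contributes at most $(K+1)2^\alpha$.
\item By (b), the outer players in $\disk(0,2D)$ contribute at most $\frac K{50}\sum_{i\ge2}8i\left(\frac{i-1}{10}\right)^{-\alpha}$, and the series converges because $\alpha>2$.
\item The remaining players satisfy $|x-z|\ge3|x|/8$. By (c) and \eqref{eq:far} they contribute $O(1)$.
\end{itemize}
By averaging, player $n$ has a channel on which noise and interference total at most $C_2$. His signal power is $s\ge t^{-\alpha}$, and his present interference is at least $(2t)^{-\alpha}$. Since he is not deviating,
\[
2^{0.1}\ge\frac{1+s/C_2}{1+s(2t)^\alpha}\ge\frac1{C_2(1+2^\alpha)t^\alpha}.
\]
So the outer users of each channel in $\disk(0,D)$ are separated by a constant distance. Since $\alpha>2$, the sum of $|x_m|^{-\alpha}$ over such a separated set outside $\disk(0,1)$ is bounded by a constant. Together with (c) and \eqref{eq:far}, this shows that on every channel, at every point of $\disk(0,1/4)$, the noise and the outer interference total at most $C_3$. We fix $\xi$ so that $C_3\le0.01(2\xi)^{-\alpha}$.

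\emph{Step 3: the cluster.} We claim that any two cluster players can be named $n$ and $m$ so that some third cluster player $m'$ satisfies
\begin{equation}
1.1\max\{r_{m,d(n)},r_{n,d(n)}\}\le r_{m',d(n)}\le2\xi.\label{eq:pin}
\end{equation}
To check this, measure distances in multiples of $\xi$. The nominal distances from hub $j$ to tips $j$, $j+1$ and $j+2$ are $(1.04-0.2\sqrt3)^{1/2}$, $1.04^{1/2}$ and $(1.04+0.2\sqrt3)^{1/2}$. The actual distances are therefore at most $0.853$, at most $1.04$ and at least $1.157$, respectively. Every player other than hub $j$ is at least $0.98$ away from tip $j$, so tip $j$ transmits to hub $j$.

Call the cluster players that are not tips \emph{inner}. They are within $0.42$ of each other and between $0.78$ and $1.22$ away from every tip. Thus all the destinations of the cluster are inner, and the upper bound in \eqref{eq:pin} holds whenever $m'$ is a tip. For the lower bound there are three cases.
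\begin{itemize}
\item If both players are inner, let $m'$ be any tip, and use $1.1\cdot0.42<0.78$.
\item If one is tip $j$ and the other is inner, let $n$ be tip $j$ and $m'$ be tip $j+2$, and use $1.1\cdot0.853<1.157$.
\item If both are tips, they are tips $j$ and $j+1$ for some $j$. Let $n$, $m$ and $m'$ be tips $j$, $j+1$ and $j+2$, and use $1.1\cdot1.04<1.157$.
\end{itemize}

Two of the $K+1$ cluster players share a channel. Name them as in the claim, and put $w'=r_{m',d(n)}^{-\alpha}$, so that $C_3\le0.01w'$. By \eqref{eq:pin} and $\alpha>2$, both the signal power $s$ and the present interference of player $n$ are at least $1.21w'$. By Lemma \ref{lem:pigeon} and Step 2, he has a channel on which noise and interference total at most $1.01w'$. By moving there he gains at least
\[
\log_2\frac{1+s/(1.01w')}{1+s/(1.21w')}\ge\log_2\frac{1+1.21/1.01}{2}>0.1,
\]
where we used that the first ratio increases with $s$. This is a contradiction. Finally, every $\eps$-PNE with $\eps\le0.1$ is also a $0.1$-PNE.
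\end{IEEEproof}

\section{Proof of Part 2 of Theorem \ref{thm:pc}}
\begin{IEEEproof}
We place a $\delta$-triangle at the end of a geometrically shrinking chain of players, who block all but five of the channels. Measure lengths in units of $(\lambda N)^{-1/2}$, so that the density is one. Let $\gamma=(\alpha-2)/(4\alpha)$, and let $\Lambda_N$ be the radius $N^{-\gamma}$ in these units. Put
\[
\kappa=\min\{1/2,\gamma\zeta^2/4\},\qquad b_j=(1-\kappa)^j,\qquad\eta=\sigma(\kappa/8)^\alpha .
\]
Take $\delta$ from Lemma \ref{lem:trap} and let $\eta'=\min\{\eta,\sigma(2\delta)^\alpha/2\}$. Choose $\eps$ and $\beta$ small enough for that lemma, with $2\eps<R(\sigma,0)-R(\sigma,\eta')$ and $\beta\le2^\eps-1$.

\emph{Step 1: the configuration.} Let $\Lambda\ge4$ be a constant, and let $\mathcal A$ be the annulus $\Lambda<|x|\le\Lambda_N$. In the present units, the radius $\bar\rho$ of Section VII is of order $\sqrt{\log N}$. For a player $m$ in $\mathcal A$, let $\tilde\rho_m$ be the smaller of $\bar\rho$ and his distance to the nearest other player in $\mathcal A$. Since $q=1$, we have $\rho_m\le\tilde\rho_m$. Consider the following conditions.
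\begin{itemize}
\item[(a)] The disk $\disk(0,\Lambda)$ contains exactly $K+1$ players, called the cluster. Six of them form a $\delta$-triangle with center $0$ and side $b_K/10$. For each $1\le j\le K-5$, one of them (blocker $j$) lies within $\kappa b_j/10$ of the point $(b_j,0)$.
\item[(b)] We have $\sigma\sum_{m:\,x_m\in\mathcal A}(2\tilde\rho_m/|x_m|)^\alpha\le\beta/2$.
\end{itemize}
These conditions are independent under a Poisson process of unit intensity. The probability of (a) is $e^{-\pi\Lambda^2}$ times the product of the areas of the $K+1$ small disks. Using $1-\kappa\ge e^{-2\kappa}$ and $K\le\sqrt{\log N}/\zeta$, we see that it is at least
\[
e^{-O(K)}(1-\kappa)^{K^2+12K}\ge e^{-2\kappa K^2-O(K)}\ge N^{-\gamma/2-o(1)} .
\]

For (b) we use the Mecke formula \cite[Ch.~4]{LP}: a Poisson process $\Pi$ of unit intensity on $\mathcal A$ satisfies $E\sum_{x\in\Pi}f(x,\Pi\setminus\{x\})=\int_{\mathcal A}Ef(x,\Pi)\,dx$ for every measurable $f\ge0$. For large $N$, $x\in\mathcal A$ and $t\le\bar\rho$, the set $\disk(x,t)\cap\mathcal A$ contains a disk of radius $t/2$. A player at $x$ therefore has $\Pr(\tilde\rho>t)\le e^{-\pi t^2/4}$ for all $t$, so $E\{\tilde\rho^\alpha\}$ is bounded independently of $x$ and $\Lambda$. The left side of (b) thus has mean $O(\Lambda^{2-\alpha})$. By Markov's inequality, we can fix $\Lambda$ so that (b) has probability at least $1/2$.

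By Lemma \ref{lem:occur}, w.h.p.\ both conditions hold around some point, which we take as the origin.

\emph{Step 2: the interference.} The players of the triangle lie in $\disk(0,b_K/10)$, and each has his partner as nearest neighbor. The link of blocker $j$ has length between $\kappa b_j/2$ and $1.15b_j$, so his destination is a cluster player in $\disk(0,2.2b_j)$. For large $N$ all these links are shorter than $\bar\rho$, and hence $s_n=\sigma$ throughout the cluster.

Let $m$ be blocker $j$, and let $n$ be a blocker with a larger index or a player of the triangle. Then $r_{m,d(n)}\le4b_j$, so
\begin{equation}
w_{m,n}\ge\sigma(\kappa/8)^\alpha=\eta.\label{eq:block}
\end{equation}
All the receivers of the cluster lie in $\disk(0,2)$, so a player $m$ in $\mathcal A$ is at least $|x_m|/2$ away from them. By (b) and \eqref{eq:far}, for large $N$ all the players outside the cluster together produce interference at most $\beta$ at each of these receivers.

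\emph{Step 3: the two conclusions.} In every profile, two cluster players share a channel. By \eqref{eq:block} and the last statement of Lemma \ref{lem:trap}, one of them has interference at least $\eta'$. His loss exceeds $2\eps$.

Now start the triangle on channel 1, blocker $j$ on channel $5+j$, and all other players anywhere. While the triangle stays on channels $1,\dots,5$ and no blocker has moved, each blocker has interference at most $\beta$. His loss is then at most $\eps$, so he does not switch. By \eqref{eq:block}, the assumptions of Lemma \ref{lem:trap} hold in every such profile, whatever the players outside the cluster do. By induction on $t$, the triangle never leaves channels $1,\dots,5$ and no $\ba_t$ is an $\eps$-PNE.
\end{IEEEproof}

\end{document}
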